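\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{Homology of bounded degree graph complexes without loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational homology, with its symmetric group action, of the
directed matching complexes of Bj\"orner and Welker and of the complexes of
simple graphs of maximum degree at most two. For an arbitrary degree bound, we
find the multiplicity of every irreducible representation whose diagram contains
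a certain fixed rectangle. We also prove a splitting of the integral homology of
matching complexes proposed by Jonsson in 2009.
\end{abstract}

\maketitle

\section*{Introduction}

The matching complex of a graph is the simplicial complex whose faces are the
sets of pairwise disjoint edges. For the complete graph $K_N$ it is denoted by
$\M_N$, and for the complete bipartite graph $K_{n,n}$ it is the chessboard
complex $\M_{n,n}$. These complexes occur in finite group theory, in Lie algebra
homology and in the study of syzygies; the survey of Wachs \cite{W} gives an
account of these connections.

The rational homology of $\M_N$ was found by Bouc \cite{B} in 1992, and that of
chessboard complexes by Friedman and Hanlon \cite{FH} in 1998. In 2000, Reiner
and Roberts \cite{RR} related both results to the syzygies of the quadratic
Veronese and Segre embeddings, and extended them to complexes of graphs with
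arbitrary bounds on the degrees. In that extension it is essential that graphs
may have loops. Likewise, $\M_{n,n}$ is the complex of directed graphs on $n$
vertices, with loops allowed, in which all in-degrees and out-degrees are at
most one.

Forbidding loops destroys the large symmetry groups on which those calculations
depend. In the directed case, the result is the directed matching complex
$\DM_n$, that is, the chessboard complex with its diagonal removed. It was
introduced in 1999 by Bj\"orner and Welker \cite{BW}, who bounded its
connectivity and computed its homology for small $n$; see also \cite[Sec.~8]{W}.
In the undirected case, the result is the complex $\BD_n^d$ of simple graphs on
$n$ vertices with all degrees at most $d$, for which connectivity bounds and
computer calculations are given in Jonsson's book \cite{J1}. To our knowledge, no
formula for the Betti numbers has been found for $\DM_n$, or for $\BD_n^d$ with
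any fixed $d\ge2$. Even the effect of forbidding a single edge $e$ is the subject
of a question: Jonsson \cite[Sec.~4]{J2} proposed that the integral homology of
$\M_N$ might split into that of the subcomplex $\M_N\setminus e$ of matchings
not containing $e$ and that of $\M_{N-2}$, and verified this by computer for
$N\le11$.

In this paper, we prove that splitting and compute the rational homology of
$\DM_n$ and $\BD_n^2$. For each $d\ge3$, we compute the multiplicities in the
homology of $\BD_n^d$ of all irreducible representations of $S_n$ apart from
polynomially many. The remaining multiplicities for $d\ge3$ are not determined
here.

\section{The main theorem}

For a simplicial complex $\Delta$, we write $H^p(\Delta)$ for its reduced
rational cohomology in dimension $p-1$, so that $p$ counts the edges of a graph.
As a representation of a symmetric group, it is isomorphic to the corresponding
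homology group. For a sequence $\Delta_n$ of complexes with $S_n$-actions, we put
\[
F(\Delta_\bullet)=\sum_{n,p\ge0}\ch H^p(\Delta_n)\,t^px^n .
\]
Our notation for symmetric functions is that of \cite{Mac}; square brackets
denote plethysm, and $*$ denotes the Kronecker product.

Two known results enter the statement. Let $b_k$ be the sum of the Schur
functions $s_\lambda$ over all self-conjugate partitions $\lambda$ with exactly
$k$ diagonal boxes. By \cite{B}, $\ch H^p(\M_N)$ is the component of degree $N$
of $b_{N-2p}$. Next, for partitions $\alpha,\beta$ with at most $k$ parts, put
\[
(\alpha,\beta)_k=(k+\alpha_1,\ldots,k+\alpha_k,k,\beta'_1,\beta'_2,\ldots).
\]
By \cite{FH,RR}, the $S_n\times S_n$-module $H^{n-k}(\M_{n,n})$ is the sum of the
modules $S^{(\alpha,\beta)_k}\boxtimes S^{(\beta,\alpha)_k}$ with
$k(k+1)+|\alpha|+|\beta|=n$. We define
\begin{align*}
A&=\sum_{k,\alpha,\beta}\bigl(s_{(\alpha,\beta)_k}*s_{(\beta,\alpha)_k}\bigr)\,
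t^{k^2+|\alpha|+|\beta|}\,x^{k(k+1)+|\alpha|+|\beta|},\\
B&=\sum_{n,p\ge0}\ \sum_{\nu\vdash n}\langle b_{2n-2p},s_\nu[h_2]\rangle\,
s_\nu\,t^px^n .
\end{align*}
Thus $A=F(\M_{\bullet,\bullet})$ for the diagonal action of $S_n$. Finally, for a
series $g=\sum g_n(t)x^n$, we write $\widehat g=\sum g_n(t)h_nx^n$.

\begin{theorem}
The following statements hold.
\begin{enumerate}
\item For every $N\ge3$, every edge $e$ of $K_N$ and every $i$, we have
\[
\widetilde H_i(\M_N;\mathbb Z)\cong\widetilde H_i(\M_N\setminus e;\mathbb Z)
\oplus\widetilde H_{i-1}(\M_{N-2};\mathbb Z).
\]
\item We have $F(\DM_\bullet)=A\sum_{j\ge0}(-xt)^jh_j+\widehat{g_1}$, where
\[
g_1=\frac{x(1+t)}{1+xt}\prod_{i\ge2}(1+x^{2i}t^{2i-1}).
\]
\item We have $F(\BD^2_\bullet)=B\sum_{j\ge0}(-xt)^jh_j+\widehat{g_2}$, where
\[
g_2=\frac{x(1+t)}{1+xt}\prod_{i\ge1}(1+x^{4i+2}t^{4i+1}).
\]
\item Let $d\ge2$, and let $N_d$ be the coefficient of $x^d$ in
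$(1+x)^{d-3}/(1-x)^{d-1}$. Suppose that the diagram of $\nu\vdash n$ contains a
rectangle with $\lceil N_d/2\rceil+1$ rows and $\lfloor N_d/2\rfloor+1$ columns.
Then the multiplicity of $S^\nu$ in $H^p(\BD_n^d)$ is the value at $z=-1$ of the
polynomial
\[
\bigl\langle b_{dn-2p},\,s_\nu[h_d+zh_{d-2}+z^2h_{d-4}+\cdots]\bigr\rangle ,
\]
where $z$ is treated as a variable in the plethysm.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, the cochain complex without loops is the quotient of the one with
loops by the operators that add a loop. We resolve this quotient by a Koszul
complex, and show that the higher homology of the induced complex of cohomology
groups is confined to a few isotypic components. The first five steps prove
(1)--(3) and are elementary. The last four prove (4), and use the classification
of tensor ideals in the periplectic Deligne category.

\medskip
\textsl{Step one: contracting a pair of vertices.}
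Let $\Gamma$ be $K_N$ or $K_{n,n}$. The augmented integral cochain complex
$C(\Gamma)$ of its matching complex is the ring generated by anticommuting
symbols $e_{ab}=e_{ba}$, one for each edge, subject to $e_{ab}e_{ac}=0$. The
differential is left multiplication by the sum $\omega$ of all generators.

For an edge $uv$, define $\iota\colon C(\Gamma)\to C(\Gamma-u-v)$ by
\begin{gather*}
\iota(f)=0,\qquad \iota(e_{uv}f)=0,\qquad \iota(e_{ua}f)=f,\\
\iota(e_{vb}f)=-f,\qquad \iota(e_{ua}e_{vb}f)=e_{ab}f .
\end{gather*}
Here $a,b\notin\{u,v\}$, and the monomial $f$ involves neither $u,v$ nor the
other vertices displayed next to it. (This is the cap of the periplectic Brauer
category \cite{Moon,KT}. For related actions of Lie superalgebras on syzygies,
see \cite{AW,Sam}.)

We claim that $\iota\omega=-\omega'\iota$, where $\omega'$ is the differential
for $\Gamma-u-v$. Let $\omega'_a$ be the sum of those terms of $\omega'$ that do
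not involve $a$. In the formulas below, the sums run over the neighbours of $v$
(for $b$) or of $u$ (for $a$) in $\Gamma-u-v$ that are not yet matched:
\begin{align*}
\iota(\omega f)&=\textstyle\sum_af-\sum_bf=0,\\
\iota(\omega e_{uv}f)&=0,\\
\iota(\omega e_{ua}f)&=\textstyle-\omega'_af-\sum_be_{ab}f=-\omega'f,\\
\iota(\omega e_{vb}f)&=\textstyle\omega'_bf+\sum_ae_{ab}f=\omega'f,\\
\iota(\omega e_{ua}e_{vb}f)&=e_{ab}\omega'f=-\omega'e_{ab}f .
\end{align*}
The first line holds because $u$ and $v$ have equally many unmatched neighbours.
This proves the claim.

\medskip
\textsl{Step two: the integral splitting.}
Let $w\ne u,v$ be a third vertex, lying on the side of $u$ if $\Gamma$ is
bipartite. Let $\tau$ be the transposition of $u$ and $w$, and put $L=\iota\tau$.
Then $L$ anticommutes with the differentials. Moreover, it satisfies
\begin{align}
L(e_{uv}f)&=-f, \label{eq:L1}\\
L(e_{ww'}f)&=\sigma f &&\text{if } w'\ne u,v, \label{eq:L2}\\
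L(e_{ab}f)&=-e_{ab}L(f) &&\text{if } a,b\notin\{u,v,w\}. \label{eq:L3}
\end{align}
In each formula, $f$ avoids the two ends of the displayed edge, and $\sigma$
renames the vertices $u,v$ as $w,w'$.

To check \eqref{eq:L1}, suppose first that $w$ is unmatched in $f$. Then
$L(e_{uv}f)=\iota(e_{vw}f)=-f$. Otherwise $f=e_{wa}f'$, and we get
$\iota(e_{vw}e_{ua}f')=-e_{aw}f'=-f$. To check \eqref{eq:L2}, note that
$\tau(e_{ww'}f)=e_{uw'}f^\circ$, where $f^\circ$ is $f$ with $u$ renamed as $w$.
If $v$ is unmatched in $f^\circ$, then $\iota$ returns $f^\circ=\sigma f$. If
$f^\circ=e_{vb}f'$, then it returns $e_{w'b}f'=\sigma f$. Formula \eqref{eq:L3}
is immediate from the definition of $\iota$.

For $\Gamma=K_N$ and $e=uv$, multiplication by $e_{uv}$ embeds a shift of
$C(\Gamma-u-v)$ in $C(\Gamma)$, and the quotient is the cochain complex of
$\M_N\setminus e$. By \eqref{eq:L1}, the map $-L$ splits this embedding of
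complexes. Passing to dual complexes, we obtain (1).

\medskip
\textsl{Step three: the Koszul complex of the loops.}
From now on, coefficients are rational. Let $\Gamma$ be $K_{n,n}$ or $K_{2n}$,
with a perfect matching $u_1v_1,\ldots,u_nv_n$; in the bipartite case all $u_i$
lie on the same side. The group $S_n$ acts by permuting the indices. Put
$\ell_i=e_{u_iv_i}$. For $S\subset[n]$, let $\Gamma_S$ be obtained by deleting
$u_i$ and $v_i$ for all $i\in S$, and let $H(\Gamma_S)$ be the cohomology of
$C(\Gamma_S)$. For $I\subset[n]$, consider the complex
\[
K(\Gamma,I)=\bigoplus_{S\subset I}H(\Gamma_S)\,y_S,\qquad
D=\sum_{i\in I}\ell_i\frac{\partial}{\partial y_i},
\]
where $y_S=\prod_{i\in S}y_i$ is a monomial in commuting variables, placed in
homological degree $|S|$.

We show that $K(\Gamma,I)$ is exact in positive degrees whenever $I\neq[n]$, by
induction on $|I|$. The case $I=\varnothing$ is trivial. Otherwise, choose
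$i\in I$ and $m\notin I$. Our complex is the cone of the map
\[
\ell_i\colon K(\Gamma_{\{i\}},I\setminus i)\to K(\Gamma,I\setminus i),
\]
whose source and target are exact in positive degrees by induction. Let $L$ be
the operator associated with $(u,v,w)=(u_i,v_i,u_m)$. By \eqref{eq:L3} it
anticommutes with the differentials of these two complexes, and by \eqref{eq:L1}
its negative is a left inverse of $\ell_i$. Hence $\ell_i$ is injective on
homology, and the cone is exact in positive degrees.

\medskip
\textsl{Step four: triviality of the action on higher homology.}
We claim that $S_n$ acts trivially on $H_j(K(\Gamma,[n]))$ for $j>0$. Fix
$i\ne m$, and let $\sigma$ be their transposition. Taking the coefficient of
$y_i$ is a surjection from $K(\Gamma,[n])$ onto a shift of
$K(\Gamma_{\{i\}},[n]\setminus i)$, with kernel $K(\Gamma,[n]\setminus i)$. By
the previous step, it is injective on $H_j$ for $j>0$.

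Write a cycle of degree $j>0$ as
\[
f=f_0+f_iy_i+f_my_m+f_{im}y_iy_m,
\]
with coefficients not involving $y_i,y_m$. The part of $Df=0$ that is free of
$y_i$ and $y_m$ reads $Df_0+\ell_if_i+\ell_mf_m=0$. Applying the operator $L$
associated with $(u_i,v_i,u_m)$ and using \eqref{eq:L1}--\eqref{eq:L3}, we find
\[
\sigma f_m-f_i=D(Lf_0).
\]
Since $\sigma f_{im}=f_{im}$, the left side is precisely the coefficient of $y_i$
in $\sigma f-f$. That coefficient is thus a boundary, and therefore so is
$\sigma f-f$. This proves the claim.

Now consider $\bigoplus_SC(\Gamma_S)y_S$ with the same differential $D$. It is a
resolution of $C(\Gamma)/(\ell_1,\ldots,\ell_n)$. Indeed, a matching containing
exactly $s$ of the edges $u_iv_i$ contributes the augmented chain complex of a
simplex with $s$ vertices, which is exact for $s>0$. The first page of the
resulting spectral sequence is $K(\Gamma,[n])$. On each nontrivial isotypic
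component, its second page is concentrated in degree $j=0$. Consequently, the
character of the $p$-th cohomology of $C(\Gamma)/(\ell_1,\ldots,\ell_n)$ agrees,
up to a multiple of the trivial character, with that of
\begin{equation}\label{eq:IE}
\sum_{j\ge0}(-1)^j\bigoplus_{|S|=j}H^{p-j}(\Gamma_S).
\end{equation}

For $\Gamma=K_{n,n}$, the quotient is the cochain complex of $\DM_n$, and the
generating series of \eqref{eq:IE} is $A\sum_j(-xt)^jh_j$. For $\Gamma=K_{2n}$,
we take invariants throughout under the group $S_2^n$ generated by the
transpositions $u_i\leftrightarrow v_i$. Identifying $u_i$ with $v_i$ turns a
matching into a graph of maximum degree at most two in which $\ell_i$ is a loop,
and graphs with a double edge vanish for reasons of sign. Thus the invariants of
$C(K_{2n})$ form the cochain complex of such graphs with loops allowed
(see \cite{RR} or \cite[Sec.~3]{J2}), and the invariants of the quotient form the
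cochain complex of $\BD_n^2$. By Bouc's theorem and Frobenius reciprocity, the
generating series of \eqref{eq:IE} becomes $B\sum_j(-xt)^jh_j$.

\medskip
\textsl{Step five: the trivial isotypic component.}
This component is computed by the $S_n$-coinvariants of chains, that is, by
unlabelled graphs with odd edges. The calculation resembles Kontsevich's
treatment of bivalent graphs \cite{K}. Summing over $n$, we obtain a free graded
commutative dg algebra. Its generators are the connected graphs with no
automorphism that permutes the edges oddly.

Let $P_m$ and $C_m$ be the path and the cycle with $m$ edges. In the directed
case, the generators are all $P_m$ and the $C_m$ with $m$ odd. In the undirected
case, they are the $P_m$ with $m\equiv0,1\pmod4$ and the $C_m$ with
$m\equiv1\pmod4$. The loop $C_1$ is present only if loops are allowed. In both
cases,
\[
\partial C_m=\pm mP_{m-1},\qquad \partial P_m=\sum_{a+b=m-1}(-1)^aP_aP_b .
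\]
The elements $C_m$ and $P_{m-1}$, taken for all the cycles present, generate a
dg subalgebra with homology $\mathbb Q$. Filtering by the number of edges in the
other generators, we see that setting all these elements to zero is a
quasi-isomorphism.

In the quotient, $\partial P_m=0$ for odd $m>1$: the terms with $a,b$ even have
been set to zero, and those with $a,b$ odd cancel by anticommutativity. If loops
are allowed, then also $\partial P_1=0$. If they are not, then $P_0$ survives and
$\partial P_1=P_0^2$.

Let $\Pi$ be the product of $1+x^{m+1}t^m$ over the generators $P_m$ with $m>1$
odd; this is the infinite product in $g_1$ or $g_2$, respectively. We have shown
that the multiplicities of the trivial representation have generating series
$(1+x^2t)\Pi$ with loops, and $(1+x)\Pi$ without loops. In \eqref{eq:IE}, they
therefore have generating series $(1+x^2t)\Pi/(1+xt)$. Since
\[
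1+x-\frac{1+x^2t}{1+xt}=\frac{x(1+t)}{1+xt},
\]
statements (2) and (3) follow.

\medskip
\textsl{Step six: the periplectic Deligne category.}
For the rest of the proof we work over $\mathbb C$. Let $E_r$ be the superspace
with even basis vectors $q_1,\ldots,q_r$ and odd basis vectors
$\theta_1,\ldots,\theta_r$. The annihilator $\p_r\subset\mathfrak{gl}(E_r)$ of
the odd element $\ell=\sum_aq_a\theta_a\in S^2E_r$ is the periplectic Lie
superalgebra, of dimension $2r^2$.

Let $\calP$ be the periplectic Deligne category, that is, the additive and
idempotent completion of the periplectic Brauer supercategory \cite{KT}, with
parity shifts of objects adjoined. It is rigid and symmetric monoidal. It is
generated by an object $E$, the dual of the usual generator, equipped with an odd
morphism $\ell\colon\one\to S^2E$ that identifies $E^*$ with the parity shift of
$E$. The space $\Hom(\one,E^{\otimes m})$ has a basis indexed by the perfect
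matchings of $m$ points, with a copy of $\ell$ inserted along each edge. For each
$r\ge0$ there is a symmetric monoidal functor $\Sp_r$ from $\calP$ to
$\p_r$-modules that sends $E$ to $E_r$. We use two published results.
\begin{enumerate}
\item[(a)] For fixed $X,Y$ and all sufficiently large $r$, the functor $\Sp_r$
maps $\Hom(X,Y)$ bijectively onto $\Hom_{\p_r}(\Sp_rX,\Sp_rY)$
\cite{Moon,KT,DLZ}.
\item[(b)] The kernels of the functors $\Sp_r$ form a decreasing chain, and every
nonzero proper tensor ideal of morphisms in $\calP$ is one of these kernels
\cite[Th.~7.3.1]{C}.
\end{enumerate}

Let $P$ be the complex in $\calP$ with terms $P_j=S^{d-2j}E$ for
$0\le j\le d/2$, whose differential $D\colon P_j\to P_{j-1}$ is multiplication by
$\ell$. The terms carry their own parities, the differential is odd, and the
degree $j$ contributes no further signs. The group $S_n$ acts on the complex
$P^{\otimes n}$.

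We call a bounded complex in non-negative degrees \emph{split} if it is the
direct sum of a contractible complex and an object in degree zero. Equivalently,
there is a homotopy $h$ such that the supercommutator $[D,h]$ is the identity in
all positive degrees. Indeed, such an $h$ gives a left inverse for the top
differential, so one may split off a contractible summand and repeat. Direct
summands of split complexes are split.

\medskip
\textsl{Step seven: a homotopy from odd power sums.}
Let $\calI$ be spanned by the homogeneous morphisms $f\colon X\to Y$ for which
there is a homotopy $h\colon X\otimes P\to Y\otimes P$ with $[D,h]=f\otimes1$ in
all positive degrees. This is a tensor ideal. We shall prove that
\begin{equation}\label{eq:ideal}
\ker\Sp_{d-2}\subset\calI .
\end{equation}
By (b), it suffices to find a morphism in $\calI$ that is not killed by
$\Sp_{d-1}$.

Let $\rho$ denote the action of $\mathfrak{gl}(E_r)$ on $S(E_r)$ by derivations.
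View an element of $S^2E_r^*$ as a second order operator $\partial$ with constant
coefficients. Then $[\partial,\ell]$ is the sum of a scalar and an operator
$\rho(M)$. It supercommutes with $\ell$ because $\ell^2=0$, so $M\in\p_r$. The map
$\partial\mapsto M$ is equivariant, and it is injective because $\ell$ is
nondegenerate. By counting dimensions, it is bijective; we denote its inverse by
$M\mapsto\partial_M$. The scalar is nonzero only for the monomials
$\partial_{q_a}\partial_{\theta_a}$, where
\[
[\partial_{q_a}\partial_{\theta_a},\ell]
=1+q_a\partial_{q_a}-\theta_a\partial_{\theta_a}.
\]
Hence, with $\chi=\frac12\str$, we have
\begin{equation}\label{eq:cartan}
[\partial_M,\ell]=\rho(M)+\chi(M)\qquad(M\in\p_r).
\end{equation}

The $d-1$ power sums $p_1,p_3,\ldots,p_{2d-3}$ are algebraically dependent in
$d-2$ variables. They are independent in $d-1$ variables, since their Jacobian is
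a nonzero multiple of the Vandermonde determinant in the squares of the
variables. Choose a weighted homogeneous polynomial $Q$ such that
$Q(p_1,p_3,\ldots,p_{2d-3})$ vanishes in $d-2$ variables but not in $d-1$
variables.

Let $M$ be an even point of $\p_r$ with coefficients in a supercommutative
algebra. Since $M\otimes1$ and $-1\otimes M$ agree on the tensor $\ell$, all odd
powers of $M$ lie in $\p_r$. The operators $\rho(M^k)$ with $k$ odd commute with
each other and with $\ell$. On $S^bE_r$, they are the power sums of the $b$
commuting operators given by the action of $M$ on the factors of
$E_r^{\otimes b}$. Therefore $Q(\rho(M),\rho(M^3),\ldots)$ vanishes on $S^bE_r$
for $b\le d-2$. Put
\[
f(M)=Q(-\chi(M),-\chi(M^3),\ldots).
\]
We can write
\[
f(M)-Q(\rho(M),\rho(M^3),\ldots)=\sum_kQ_k\cdot\bigl(\rho(M^k)+\chi(M^k)\bigr),
\]
where the $Q_k$ are polynomials in the operators $\rho(M^i)$ and the scalars
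$\chi(M^i)$ with $i$ odd. By \eqref{eq:cartan}, on $S^bE_r$ with $b\le d-2$ we
obtain
\begin{equation}\label{eq:hom}
f(M)\cdot1=\Bigl[\,\sum_kQ_k\,\partial_{M^k},\ \ell\,\Bigr].
\end{equation}

The modules $\p_r$ are the specializations of one summand $\p$ of $E\otimes E^*$,
namely an eigenspace of the adjoint involution. Since $f$ is a homogeneous
polynomial in supertraces, its polarization is the specialization of a morphism
$f\colon\p^{\otimes m}\to\one$ in $\calP$. For large $r$, polarizing
\eqref{eq:hom} gives a $\p_r$-equivariant homotopy for $f\otimes1$ in positive
degrees. By (a), this homotopy and the identity it satisfies lift to $\calP$.
Thus $f\in\calI$.

On the other hand, if $M$ acts by $q_a\mapsto-t_aq_a$ and
$\theta_a\mapsto t_a\theta_a$, then $-\chi(M^k)=\sum_at_a^k$ for odd $k$. By the
choice of $Q$, we have $\Sp_{d-1}f\ne0$. This proves \eqref{eq:ideal}.

\medskip
\textsl{Step eight: splitting an isotypic component.}
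Suppose that $T$ is an object with $\Sp_{d-2}T=0$. By \eqref{eq:ideal}, its
identity lies in $\calI$, so $T\otimes P$ is split. Its summand in degree zero is
a summand of $T\otimes S^dE$, and is again killed by $\Sp_{d-2}$. By induction,
$T\otimes P^{\otimes n}$ is split for all $n$.

Let $\nu$ be as in (4), and let $Y$ be the $\nu$-isotypic summand of
$P^{\otimes n}$. The superspace $\bigoplus_j\Sp_{d-2}P_j$ has total dimension
$N_d$. Its superdimension is $1$ for even $d$ and $0$ for odd $d$, so it has
dimension $(\lceil N_d/2\rceil\,|\,\lfloor N_d/2\rfloor)$. The Schur functor
$S_\nu$ vanishes on a superspace of dimension $(a|b)$ if $\nu_{a+1}>b$ \cite{BR}.
Hence $\Sp_{d-2}$ kills $T=\bigoplus_jY_j$, and $T\otimes Y$ is split.

We remove the factor $T$ by the standard argument for relatively injective
objects. By rigidity, $T$ is a retract of $T^*\otimes T\otimes T$. Hence the
complex $\Hom(Y,T)$ is a retract of $\Hom(T\otimes Y,T\otimes T)$, and is exact
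in positive degrees. If the top term $Y_m$ of $Y$ has degree $m>0$, the inclusion
$Y_m\to T$ is a cocycle, so it factors through $D\colon Y_m\to Y_{m-1}$. Thus
this differential has a left inverse, and we may split off a contractible
summand. What remains is a shorter summand of $Y$ whose terms are summands of
$T$, so the argument can be repeated. We conclude that $Y$ is split.

\medskip
\textsl{Step nine: returning to graphs.}
For an object $X$ of $\calP$, put
\[
\Phi(X)=\bigoplus_{k\ge0}\Hom(\one,S^kE^*\otimes X).
\]
Contraction of $S^kE^*$ with $\ell$ lowers $k$ by two and makes $\Phi$ an
additive functor to complexes.

By the description of morphisms in terms of matchings, $\Phi(S(E)^{\otimes n})$
is the free supercommutative algebra on the following generators: the even
elements $\xi_i$ that pair $E^*$ with the $i$-th copy of $E$; the odd elements
$\ell_i$, equal to $\ell$ in the $i$-th copy; and the odd elements
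$e_{ij}=e_{ji}$ for $i\neq j$, which specialize to
$\sum_a(q_{a,i}\theta_{a,j}+q_{a,j}\theta_{a,i})$. There is no generator pairing
$E^*$ with itself, because that pairing is skew. The index $k$ is the degree in
the $\xi_i$. The differential specializes to
$\sum_a\partial_{q_a^*}\partial_{\theta_a^*}$, so by the chain rule it is, up to
an overall sign,
\[
\sum_{i<j}e_{ij}\,\partial_{\xi_i}\partial_{\xi_j}
+\sum_i\ell_i\,\partial_{\xi_i}^2 .
\]
Using divided powers of the $\xi_i$ as a basis, we see that
$\Phi(S^{a_1}E\otimes\cdots\otimes S^{a_n}E)$ is the cochain complex of graphs
with loops allowed in which the $i$-th vertex has degree at most $a_i$. The
exponent of $\xi_i$ records the unused degree at that vertex.

Equivalently, our algebra is the $GL(V)$-equivariant complex
$S(V)\otimes\Lambda(S^2V)$, where $V$ is the span of the $\xi_i$. It is the value
at $V$ of the Schur functor associated with the complexes $C(K_N)$. By Bouc's
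theorem, its cohomology in $\xi$-degree $k$ has character $b_k$, as in \cite{RR}.
Now $(P^{\otimes n})_j$ contributes the weights $(d-2j_1,\ldots,d-2j_n)$ with
$\sum j_i=j$. By the Cauchy formula, the multiplicity of $S^\nu$ in the
cohomology of $\Phi((P^{\otimes n})_j)$ in $\xi$-degree $k$ is the coefficient of
$z^j$ in
\begin{equation}\label{eq:pleth}
\bigl\langle b_k,\,s_\nu[h_d+zh_{d-2}+z^2h_{d-4}+\cdots]\bigr\rangle .
\end{equation}

The cokernel of $D\colon\Phi((P^{\otimes n})_1)\to\Phi((P^{\otimes n})_0)$ is the
quotient by all graphs containing a loop. It is thus the cochain complex of
$\BD_n^d$, and graphs with $p$ edges lie in $\xi$-degree $k=dn-2p$. Since $Y$ is
split, the cohomology groups of the complexes $\Phi(Y_j)$ in $\xi$-degree $k$
form a resolution of the $\nu$-isotypic component of $H^p(\BD_n^d)$. The
multiplicity of $S^\nu$ in $H^p(\BD_n^d)$ is therefore the value of
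\eqref{eq:pleth} at $z=-1$, which proves (4).
\end{proof}

\begin{remark}
The correction terms in (2) and (3) cannot be omitted. For instance, $\M_{5,5}$
has rational cohomology only for $p=4$, whereas (2) shows that $H^3(\DM_5)$ is
the trivial representation and that $H^4(\DM_5)$ has dimension $13$. For $n=6$
and $n=7$, it gives the pairs $(\dim H^{n-2},\dim H^{n-1})=(24,32)$ and
$(415,95)$. Since $N_2=1$, statement (4) for $d=2$ excludes only the trivial
representation, in agreement with (3). For $d=3$ we have $N_3=4$, so (4) applies
to every diagram containing a $3\times3$ square.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} K.~Akin and J.~Weyman.
Minimal free resolutions of determinantal ideals and irreducible representations
of the Lie superalgebra $gl(m|n)$.
\emph{J. Algebra}, 197:559--583, 1997.

\bibitem{BR} A.~Berele and A.~Regev.
Hook Young diagrams with applications to combinatorics and to representations of
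Lie superalgebras.
\emph{Adv. Math.}, 64:118--175, 1987.

\bibitem{BW} A.~Bj\"orner and V.~Welker.
Complexes of directed graphs.
\emph{SIAM J. Discrete Math.}, 12:413--424, 1999.

\bibitem{B} S.~Bouc.
Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques.
\emph{J. Algebra}, 150:158--186, 1992.

\bibitem{C} K.~Coulembier.
Tensor ideals, Deligne categories and invariant theory.
\emph{Selecta Math. (N.S.)}, 24:4659--4710, 2018. arXiv:1712.06248.

\bibitem{DLZ} P.~Deligne, G.~I. Lehrer and R.~B. Zhang.
The first fundamental theorem of invariant theory for the orthosymplectic super
group.
\emph{Adv. Math.}, 327:4--24, 2018.

\bibitem{FH} J.~Friedman and P.~Hanlon.
On the Betti numbers of chessboard complexes.
\emph{J. Algebraic Combin.}, 8:193--203, 1998.

\bibitem{J1} J.~Jonsson.
\emph{Simplicial complexes of graphs}, volume 1928 of \emph{Lecture Notes in
Mathematics}. Springer, 2008.

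\bibitem{J2} J.~Jonsson.
Five-torsion in the homology of the matching complex on 14 vertices.
\emph{J. Algebraic Combin.}, 29:81--90, 2009. arXiv:1203.5650.

\bibitem{K} M.~Kontsevich.
Formal (non)commutative symplectic geometry.
In \emph{The Gelfand Mathematical Seminars, 1990--1992}, pages 173--187.
Birkh\"auser, 1993.

\bibitem{KT} J.~R. Kujawa and B.~C. Tharp.
The marked Brauer category.
\emph{J. Lond. Math. Soc. (2)}, 95:393--413, 2017.

\bibitem{Mac} I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}. Second edition,
Oxford University Press, 1995.

\bibitem{Moon} D.~Moon.
Tensor product representations of the Lie superalgebra $\mathfrak p(n)$ and their
centralizers.
\emph{Comm. Algebra}, 31:2095--2140, 2003.

\bibitem{RR} V.~Reiner and J.~Roberts.
Minimal resolutions and the homology of matching and chessboard complexes.
\emph{J. Algebraic Combin.}, 11:135--154, 2000.

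\bibitem{Sam} S.~V. Sam.
Derived supersymmetries of determinantal varieties.
\emph{J. Commut. Algebra}, 6:261--286, 2014.

\bibitem{W} M.~L. Wachs.
Topology of matching, chessboard, and general bounded degree graph complexes.
\emph{Algebra Universalis}, 49:345--385, 2003.

\end{thebibliography}

\end{document}
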